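\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\g{\mathfrak g}
\def\su{\mathfrak{su}}
\def\E{\mathcal E}
\def\Z{\mathcal Z}
\def\Y{\mathcal Y}
\def\eb{\varepsilon}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}

\begin{document}
\title[Isotropization of Einstein--Yang--Mills cosmologies]{Generic isotropization and persistent anisotropy for Bianchi~I Einstein--Yang--Mills cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the generic late-time behaviour of Bianchi~I solutions of the Einstein--Yang--Mills equations without cosmological constant. Numerical work going back to the 1990s indicates that these universes isotropize, although the gauge field stays chaotic. We prove this for almost all expanding initial data and every compact semisimple gauge group, with no smallness or diagonality assumption. The metric approaches the radiation Friedmann metric at the exact rate $t^{-1/2}$. The proof combines a virial identity for the shear with estimates of the phase volume of the valleys of the Yang--Mills potential. The exceptional null set cannot be removed, even for irreducible fields. In the axisymmetric $SU(2)$ model we construct solutions whose normalized shear stays as small as we please but does not tend to zero.
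\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the expanding direction of solutions of the Einstein--Yang--Mills equations
\begin{equation}\label{0.eym}
\begin{gathered}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=\langle F_{\mu\lambda},F_\nu{}^\lambda\rangle-\tfrac14g_{\mu\nu}\langle F_{\kappa\lambda},F^{\kappa\lambda}\rangle+T^{rad}_{\mu\nu},\\
\nabla^\mu F_{\mu\nu}+[A^\mu,F_{\mu\nu}]=0
\end{gathered}
\end{equation}
of Bianchi type~I. This means that the metric and the connection are invariant under the translations of $\R^3$, so that in the temporal gauge
\begin{equation}\label{0.bi}
g=-dt^2+h_{ij}(t)\,dx^idx^j,\qquad A=A_i(t)\,dx^i .
\end{equation}
Here the $A_i$ take values in a compact Lie algebra $\g$ with an invariant inner product $\langle\cdot,\cdot\rangle$, and $F$ is the curvature of $A$. The scale factor, the Hubble rate, the shear and the normalized shear are
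$$
a:=(\det h)^{1/6},\quad H:=\frac{\dot a}a,\quad \sigma:=\tfrac12h^{-1}\dot h-H\,\mathrm{Id},\quad \Sigma:=\Big(\frac{\tr\sigma^2}{6H^2}\Big)^{1/2}.
$$
The term $T^{rad}$ is an optional comoving radiation fluid of density $ra^{-4}$, $r\ge0$. The pure Einstein--Yang--Mills system corresponds to $r=0$.

Whether expansion makes a homogeneous universe isotropic is a classical question of relativistic cosmology, see \cite{CH,WE}. The basic tool for \eqref{0.eym}--\eqref{0.bi} is the Raychaudhuri equation
\begin{equation}\label{0.ray}
\frac{d\ln(a^2H)}{d\ln a}=-\Sigma^2 .
\end{equation}
It gives a monotone quantity. It does not force $\Sigma$ to decay, since $a^2H$ may tend to zero.

The question is well understood when there is a positive cosmological constant, which isotropizes Bianchi~I models for any matter obeying the usual energy conditions \cite{Wald}. Without it, the answer depends on the matter. Comoving dust and radiation lead to isotropy \cite{WE}. A single Maxwell field does not, see Section~\ref{s1}.

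Much less is known for Yang--Mills fields. The isotropic $SU(2)$ solutions are explicit \cite{GV}. Darian and K\"unzle derived the equations for anisotropic models and studied the axisymmetric $SU(2)$ case numerically \cite{DK1,DK2}. For the same case, Barrow and Levin \cite{BL} concluded from numerical experiments that the universe isotropizes and expands as if filled with radiation, while the gauge field remains chaotic. Diagonal $SU(2)$ fields were simulated by Jin and Maeda \cite{JM} and, with a fluid, by Barrow, Jin and Maeda \cite{BJM}. In the presence of radiation, the latter authors observed that $\Sigma\propto a^{-1}$ and that the Yang--Mills field keeps a positive fraction of the energy. Their analytic discussion assumes that $\Sigma\to0$. The closest general result is the isotropy theorem of Cembranos, Maroto and N\'u\~nez Jare\~no \cite{CMN}. By a virial argument on a given background, they show that the averaged stress is isotropic \emph{provided} that the potential is bounded and oscillates fast compared with the expansion. The background is also prescribed in the recent work \cite{Gos}. To our knowledge, isotropization has not been proved for the coupled system.

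The difficulty is that the hypotheses of \cite{CMN} do not follow from the equations. The potential energy $\frac12\sum_{i<j}|[A_i,A_j]|^2$ vanishes on commuting triples. The field can therefore travel arbitrarily far along a valley, and while it does so, its stress has a preferred direction. Our aim is to decide whether such excursions prevent isotropization.

We normalize $h(t_0)=\mathrm{Id}$ by a linear change of coordinates and always assume that $H(t_0)>0$. The words ``almost all'' refer to the Lebesgue measure class on the manifold of regular points of the constraints, see Definition~\ref{Def2.Z}. The main result is proved in Section~\ref{s4}.

\begin{theorem}\label{Th0.main}
Let $\g$ be compact and semisimple and let $r\ge0$. Then, for almost all initial data, there are symmetric matrices $h_0>0$ and $h_1\ne0$ with $\tr(h_0^{-1}h_1)=0$ such that, for every $\eb>0$,
\begin{equation}\label{0.asym}
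\begin{gathered}
h(t)=t\,h_0+t^{1/2}h_1+O(t^{1/3+\eb}),\\
\Sigma=O(t^{-1/3+\eb}),\qquad 2tH=1+O(t^{-2/3+\eb})
\end{gathered}
\end{equation}
as $t\to\infty$. Moreover, if $\rho$ is the Yang--Mills energy density and $\Sigma$ is regarded as a function of the scale factor, then
\begin{equation}\label{0.mean}
\lim_{t\to\infty}a^4\rho\in(0,\infty),\qquad \frac1a\int_1^a\alpha\,\Sigma(\alpha)\,d\alpha=O(a^\eb).
\end{equation}
\end{theorem}

Thus $g$ approaches the flat radiation Friedmann metric $-dt^2+th_0$, and the relative anisotropy of the metric is exactly of order $t^{-1/2}$.

The simulations mentioned above concern two invariant subclasses. They have measure zero and need a separate statement. Let $\g=\su(2)$ with an orthonormal basis $T_1,T_2,T_3$. A solution is \emph{diagonal} if $h$ is diagonal and $A_i=f_i(t)T_i$. It is \emph{axisymmetric} if, in addition, $h_{11}=h_{22}$ and $f_1=f_2$.

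\begin{theorem}\label{Th0.diag}
Let $\g=\su(2)$ and $r\ge0$.

1) Almost every diagonal solution satisfies \eqref{0.mean} and
$$
h(t)=t\,h_0+O(t^{1/2+\eb}),\qquad \Sigma=O(t^{-1/4+\eb})
$$
for some $h_0>0$ and every $\eb>0$.

2) Almost every axisymmetric solution satisfies
$$
\int_1^a\Sigma^2(\alpha)\frac{d\alpha}\alpha=O(\ln\ln a),\qquad c\,\frac{t^{1/2}}{\ln t}\le a(t)\le Ct^{1/2}
$$
for large $t$, with positive constants depending on the solution.
\end{theorem}

The first part proves the isotropization and the persistence of the Yang--Mills energy seen in \cite{BJM}. It also gives their law $\Sigma\propto a^{-1}$ as an upper bound in the mean, up to a factor $a^\eb$. The second part confirms the picture of \cite{BL} in an averaged sense. That picture is, however, not valid for all solutions of their model. We call a field \emph{irreducible} if no non-zero element of $\g$ commutes with all $A_i$ and $\dot A_i$.

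\begin{theorem}\label{Th0.bad}
Let $\g=\su(2)$ and $r=0$. For every $\eb>0$ there is an irreducible axisymmetric solution such that $\Sigma(t)\le\eb$ for all $t\ge t_0$, but
$$
0=\liminf_{t\to\infty}\Sigma(t)<\limsup_{t\to\infty}\Sigma(t)
$$
and $a(t)=O(t^{1/2-c})$ for some $c>0$.
\end{theorem}

The proofs use no ergodic property of the chaotic Yang--Mills dynamics. We add to the shear a product of the potential and the electric field whose derivative cancels the oscillating stress. This is an exact form of the virial argument of \cite{CMN}. In the scalar case, virial averaging goes back at least to Turner \cite{Tur}, and Chang, Li, Sun and Zelik \cite{CLSZ} use a correction of this type to average the damping of a superlinear wave equation. It then remains to show that the potential grows more slowly than $a$. We deduce this from an invariant measure and the Borel--Cantelli lemma. A phase volume argument was used earlier by Brehm \cite{Bre} for the singularity of vacuum Bianchi VIII and IX models. For simple Lie algebras other than $\su(2)$, the volume of the valleys is controlled by a theorem of Austing and Wheater \cite{AW}. For $\su(2)$ this volume is infinite, and the argument has to be run twice: first to bound the angular momentum of the field, and then to bound the potential.

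Section~\ref{s1} contains the reduced equations and the virial identity. The phase spaces and the invariant measure are introduced in Section~\ref{s2}, and the volume estimates are obtained in Section~\ref{s3}. Theorems~\ref{Th0.main} and~\ref{Th0.diag} are proved in Section~\ref{s4}, and Theorem~\ref{Th0.bad} in Section~\ref{s5}.

\section{Preliminaries and heuristics}\label{s1}
Real $3\times3$ matrices act on triples $X=(X_1,X_2,X_3)\in\g^3$ through the index. For $X,P\in\g^3$, we denote by $PX^\top$ the matrix with entries $\langle P_i,X_j\rangle$. The trace-free part of a matrix $N$ is $N^\circ$, and $\mathcal S$ is the five-dimensional space of symmetric trace-free matrices. All norms $|\cdot|$ are Euclidean.

\subsection{The reduced system}
Let $Q$ solve $\dot Q=Q\sigma$, $Q(t_0)=\mathrm{Id}$. Then $\det Q=1$ and $h=a^2Q^\top Q$, so the coframe $aQ\,dx$ is orthonormal. Put
$$
X:=Q^{-\top}A,\quad P:=aQ^{-\top}\dot A,\quad S:=a^3Q\sigma Q^{-1}\in\mathcal S,\quad u:=a^2H .
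$$
In this frame $F_{0i}=a^{-2}P_i$ and $F_{ij}=a^{-2}[X_i,X_j]$. Hence $\rho=a^{-4}\E$, where
$$
\E:=\frac12|P|^2+V(X),\qquad V(X):=\frac12\sum_{i<j}|[X_i,X_j]|^2 .
$$
Since $(\nabla V\,X^\top)_{ij}=\sum_k\langle[X_i,X_k],[X_j,X_k]\rangle$, the trace-free part of the stress is $a^{-4}(\nabla V\,X^\top-PP^\top)^\circ$. The Einstein equations say that $\dot\sigma+3H\sigma$ equals the trace-free stress and that $3H^2=\rho+ra^{-4}+\frac12\tr\sigma^2$, see e.g.\ \cite[Section 3]{DK2}.

Let a prime denote the derivative in conformal time $\eta$, where $dt=a\,d\eta$. The Yang--Mills evolution equation reads $(Q^{-1}P)'=-Q^{-1}\nabla V$. Thus $a'=u$, $Q'=a^{-2}SQ$ and
\begin{equation}\label{1.sys}
\begin{aligned}
X'&=P-a^{-2}SX,\\
P'&=-\nabla V(X)+a^{-2}SP,\\
S'&=(\nabla V\,X^\top-PP^\top)^\circ .
\end{aligned}
\end{equation}
The Friedmann and Gauss constraints are
\begin{equation}\label{1.con}
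3u^2=r+\E+\frac{|S|^2}{2a^2},\qquad G:=\sum_i[X_i,P_i]=0 .
\end{equation}
The momentum constraint is $\langle X_i,G\rangle=0$ and follows from \eqref{1.con}. Along every solution of \eqref{1.sys} we have
\begin{equation}\label{1.en}
G'=0,\qquad \E'=-a^{-2}\tr(SS').
\end{equation}
We use the first equation of \eqref{1.con} to \emph{define} $u>0$ as a function of $(X,P,S,a)$. Then \eqref{1.en} gives
\begin{equation}\label{1.u}
\Sigma=\frac{|S|}{\sqrt6\,au}\le1,\qquad \frac{d\ln u}{d\ln a}=-\Sigma^2 .
\end{equation}
This is the remaining Einstein equation \eqref{0.ray}.

\subsection{Abelian fields}
Let $r=0$, $X=(0,0,zT)$, $P=(0,0,qT)$ with a unit vector $T\in\g$, and $S=\diag(-s/2,-s/2,s)$. Then $s'=-\frac43\E$ and $(au)'=\frac13\E$, so $s+4au$ is constant. Since $\Sigma=|s|/(2au)\le1$, the non-decreasing function $au$ is bounded. Therefore $\Sigma$ has a limit. The identity $d\ln(au)/d\ln a=1-\Sigma^2$ shows that this limit is $1$. So every gauge theory has reducible solutions which become maximally anisotropic.

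\subsection{Non-abelian fields. The virial identity}
The right-hand side of the equation for $S$ in \eqref{1.sys} is comparable with $\E$ and has no reason to decay. However, it is almost a total derivative.

\begin{prop}\label{Prop1.vir}
The matrix $M:=S+(PX^\top)^\circ$ satisfies
\begin{equation}\label{1.M}
M(t)=Q(t)M(t_0)Q(t)^{-1}.
\end{equation}
In particular, $\tr M^2$ and $\det M$ are first integrals.
\end{prop}
\begin{proof}
By \eqref{1.sys},
$$
(PX^\top)'=PP^\top-\nabla V\,X^\top+a^{-2}[S,PX^\top].
$$
Take the trace-free part and add the equation for $S$. This gives $M'=a^{-2}[S,M]$, that is, $(Q^{-1}MQ)'=0$.
\end{proof}

The constant $Q^{-1}MQ$ is the Noether charge of the volume preserving linear changes of coordinates. Such charges are known for abelian fields, see e.g.\ \cite{SN}. We write $M=Y+J$ with $Y$ symmetric and $J$ antisymmetric. Then $J$ is the antisymmetric part of $PX^\top$, and we call it the angular momentum.

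\begin{rem}
The following heuristics explain the plan of the proof. If $M$ and $1/u$ stay bounded, then $\Sigma\le C(1+|X|)/a$. So the dangerous excursions are those with $|X|$ of order $a$. At distance $L$ from the origin the valleys have width of order $1/L$, and such excursions should be rare. However, we have no a priori bound for $M$ or $1/u$. Indeed, $Q$ ranges over a non-compact group, and the first integral $\tr M^2=|Y|^2-|J|^2$ is indefinite.
\end{rem}

\section{Phase spaces and the invariant measure}\label{s2}
From now on $\g$ is compact and semisimple, $n$ is its dimension and $m$ is the number of its simple ideals. For $\su(2)$ we assume that $[T_1,T_2]=T_3$ and cyclically. This can be achieved by a constant rescaling of $\eta$, $P$, $S$ and $r$.

For $\zeta\in\g$ we have
$$
\langle\zeta,dG\rangle=\sum_i\big(\langle[\zeta,X_i],dP_i\rangle-\langle[\zeta,P_i],dX_i\rangle\big).
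$$
So $G:\g^3\times\g^3\to\g$ is a submersion exactly at the irreducible pairs $(X,P)$.

\begin{Def}\label{Def2.Z}
The irreducible pairs with $G=0$ form a manifold. Let $\nu:=\delta(G)\,dX\,dP$ be its surface measure divided by the Jacobian of $G$. The phase space $\Z$ is the product of this manifold and $\mathcal S$, with the measure $d\mu:=d\nu\,dS$.

For $\g=\su(2)$, the diagonal phase space $\Z_d\cong\R^8$ consists of the points with $X_i=x_iT_i$, $P_i=p_iT_i$ and diagonal $S$. The axisymmetric phase space $\Z_{ax}\cong\R^5$ is its subspace $x_1=x_2$, $p_1=p_2$, $S_{11}=S_{22}$. On these two spaces $\mu$ is the Lebesgue measure, and we discard the null set where $u=0$.
\end{Def}

Note that $\E>0$ on $\Z$, since a pair with $\E=0$ is reducible. We write $\Y$ for any of the three phase spaces. We use $a\ge1$ as the time variable and denote by $\Phi_a$ the map sending $\xi=(X,P,S)$ at time $1$ to its value at time~$a$.

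\begin{prop}\label{Prop2.glob}
Every solution of \eqref{1.sys} with $u(1)>0$ exists for all $a\ge1$, and $t\to\infty$ as $a\to\infty$. Moreover, $u(1)/a\le u(a)\le u(1)$ and
\begin{equation}\label{2.X}
\Big|\frac{dX}{da}\Big|\le\sqrt6\Big(1+\frac{|X|}a\Big),\qquad |X(a)|\le(|X(1)|+2)a^3 .
\end{equation}
The maps $\Phi_a:\Y\to\Y$ are injective and preserve $\mu$.
\end{prop}
\begin{proof}
The bounds for $u$ follow from \eqref{1.u}. The Friedmann constraint gives $|P|\le\sqrt6\,u$ and $|S|\le\sqrt6\,au$, which implies the first inequality of \eqref{2.X}. The second one follows by Gronwall's lemma. So the solution is global, and $dt/da=a/u\ge a/u(1)$.

Write \eqref{1.sys} as $d\xi/da=u^{-1}\mathcal F_a(\xi)$ on $\g^3\times\g^3\times\mathcal S$. The field $\mathcal F_a$ is divergence free: the contributions of $-SX$ and $SP$ cancel, and $S'$ does not depend on $S$. By \eqref{1.en}, $\mathcal F_a\cdot\nabla_\xi u=0$ for fixed $a$. Hence $u^{-1}\mathcal F_a$ is also divergence free, and $\Phi_a$ is a volume preserving diffeomorphism of $\{u>0\}$ onto its image. Since $G\circ\Phi_a=G$, it preserves the regular points of $G$ and the measure $\delta(G)\,d\xi$. The field $\mathcal F_a$ is tangent to $\Z_d$ and $\Z_{ax}$, and its restrictions to them are divergence free for the same reason.
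\end{proof}

For $K\ge1$ and $\Lambda\ge2$, put
$$
\Y(K,\Lambda):=\{\xi\in\Y:\ \E\le K,\ |\tr M^2|\le K,\ |\det M|\le K,\ |X|\le\Lambda\}.
$$
Let $D_K\subset\Y$ be the set of initial data for which $3u^2$, $|X|$, $|\tr M^2|$ and $|\det M|$ do not exceed $K$ at $a=1$. These sets exhaust $\Y$. By Propositions~\ref{Prop1.vir} and~\ref{Prop2.glob}, $\Phi_aD_K\subset\Y(K,3Ka^3)$, and we obtain the following.

\begin{cor}\label{Cor2.vol}
For every Borel set $B\subset\Y$ and every $a\ge1$,
$$
\mu\{\xi\in D_K:\ \Phi_a\xi\in B\}\le\mu\big(B\cap\Y(K,3Ka^3)\big).
$$
\end{cor}

\section{Phase volume estimates}\label{s3}
In this section the constants depend only on $\g$ and $K$. We use the following known result.

\begin{theorem}[{Austing--Wheater \cite[Section 2]{AW}}]\label{Th3.AW}
Let $\g$ be a compact simple Lie algebra other than $\su(2)$. Then
$$
\int_{\g^4}\Big(1+\sum_{i=0}^3|X_i|^2\Big)\exp\Big(-\frac12\sum_{0\le i<j\le3}|[X_i,X_j]|^2\Big)\,dX_0\cdots dX_3<\infty .
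$$
\end{theorem}

Indeed, it is shown there that the integral converges with any polynomial insertion of degree less than an explicit number $k_c$. For four matrices, $k_c\ge4$ for all these algebras. For $\su(2)$ the integral diverges, and this is the reason for the logarithms and for the condition on $J$ in the next lemma.

\begin{lemma}\label{Lem3.ym}
For $\Lambda\ge2$ and $L,R\ge1$,
\begin{gather}
\nu\{\E\le K,\ |X|\le\Lambda\}\le C\ln^m\Lambda,\label{3.ym1}\\
\nu\{\E\le K,\ L\le|X|\le\Lambda,\ |J|\le R\}\le CR^2L^{-2}\ln^m\Lambda.\label{3.ym2}
\end{gather}
\end{lemma}
\begin{proof}
Let first $\g$ be simple. We prove \eqref{3.ym1} together with
\begin{equation}\label{3.ym3}
\nu\{\E\le K,\ |X|\ge L,\ |J-J_0|\le R\}\le CR^2L^{-2}
\end{equation}
for all $L>0$, uniformly with respect to the antisymmetric matrix $J_0$.

For fixed $X$, the map $P\mapsto G$ is linear, and its product with its adjoint is $\Delta_X:=-\sum_i(\operatorname{ad}X_i)^2$. Gaussian integration gives
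$$
\int_{\g^3}e^{-|P|^2/2}(2\pi\eb)^{-n/2}e^{-|G|^2/(2\eb)}\,dP=(2\pi)^n\det(\Delta_X+\eb)^{-1/2}.
$$
By the coarea formula, the measures $(2\pi\eb)^{-n/2}e^{-|G|^2/(2\eb)}dX\,dP$ converge vaguely to $\nu$ on the open set of irreducible pairs as $\eb\to0$. Hence, for every open $U\subset\g^3$,
\begin{equation}\label{3.marg}
\int_{X\in U}e^{-|P|^2/2}\,d\nu\le(2\pi)^n\int_U(\det\Delta_X)^{-1/2}\,dX .
\end{equation}
In both cases below, $(\det\Delta_X)^{-1/2}$ is locally integrable. So \eqref{3.marg} extends to Borel sets by outer regularity.

Let $\g\ne\su(2)$. Since
$$
(\det\Delta_X)^{-1/2}=(2\pi)^{-n/2}\int_\g\exp\Big(-\frac12\sum_{i=1}^3|[X_0,X_i]|^2\Big)\,dX_0,
$$
Theorem~\ref{Th3.AW} gives the local integrability and $\int(1+|X|^2)e^{-\E}\,d\nu<\infty$. Then \eqref{3.ym1} and \eqref{3.ym3} follow from Chebyshev's inequality.

Let $\g=\su(2)$. We regard $X$ and $P$ as $3\times3$ matrices and pass to principal axes, as is usual in Yang--Mills mechanics, see e.g.\ \cite{Pav}:
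$$
X=O_1\diag(x_1,x_2,x_3)O_2,\qquad P=O_1(p_{ik})O_2,
$$
where $O_1\in O(3)$, $O_2\in SO(3)$ and $x_1>x_2>x_3>0$. Then
$$
dX=c\prod_{i<k}(x_i^2-x_k^2)\,dx\,dO_1\,dO_2,\qquad \det\Delta_X=\prod_{i<k}(x_i^2+x_k^2).
$$
This proves the local integrability. By \eqref{3.marg}, the matrices $X$ which are not of the above form contribute a $\nu$-null set. Up to a rotation and signs, the components of $G$ are $x_ip_{ik}-x_kp_{ki}$, $i<k$. The entries of $O_1^\top JO_1$ are
$$
j_{ik}=\tfrac12(x_kp_{ik}-x_ip_{ki}).
$$
The map $(p_{ik},p_{ki})\mapsto(x_ip_{ik}-x_kp_{ki},\,j_{ik})$ has Jacobian of modulus $\frac12(x_i^2-x_k^2)$. Therefore
$$
d\nu=c\,dx\;dp_{11}\,dp_{22}\,dp_{33}\;dj_{12}\,dj_{13}\,dj_{23}\;dO_1\,dO_2 .
$$
On $\{\E\le K\}$ we have
$$
|p_{ik}|\le C,\qquad x_2,\,x_3,\,|j_{23}|\le C\min\{x_1,x_1^{-1}\},\qquad |j_{12}|,\,|j_{13}|\le Cx_1 .
$$
So the left-hand side of \eqref{3.ym1} is at most $C+C\int_1^\Lambda x_1^{-3}x_1^2\,dx_1\le C\ln\Lambda$. If $|J-J_0|\le R$, then for fixed $O_1$ each of $j_{12}$, $j_{13}$ lies in an interval of length $2R$. So the left-hand side of \eqref{3.ym3} is at most $CR^2\int_{L/\sqrt3}^\infty x_1^{-3}\,dx_1$. This settles the simple case.

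In general, $\g$ is the orthogonal sum of its simple ideals. The measure $\nu$ is the product of the corresponding measures, and $\E$, $|X|^2$ and $J$ are sums over the ideals. This gives \eqref{3.ym1}. If $|X|\ge L$, then the component of $X$ in some ideal has norm at least $L/\sqrt m$. Fix the variables of the other ideals and apply \eqref{3.ym3} to this one, taking for $-J_0$ the angular momentum of the others. Then apply \eqref{3.ym1} to the others. This proves \eqref{3.ym2}.
\end{proof}

The two first integrals do not bound the shear, but they almost bound the volume available to it.

\begin{lemma}\label{Lem3.sh}
For every antisymmetric $J$, the set
$$
\{Y\in\mathcal S:\ |\tr(Y+J)^2|\le K,\ |\det(Y+J)|\le K\}
$$
has Lebesgue measure at most $C\ln(2+|J|)$.
\end{lemma}
\begin{proof}
On this set $|Y|^2\le K+|J|^2$, so we may assume that $|J|$ is large. After a rotation, the only non-zero entries of $J$ are $J_{12}=-J_{21}=j$. Write $(Y_{13},Y_{23})=\sqrt\varrho\,(\cos\varphi,\sin\varphi)$. A rotation by $\varphi$ about the third axis brings $Y+J$ to the form
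$$
\begin{pmatrix}y_1-s/2&y_2+j&\sqrt\varrho\\ y_2-j&-y_1-s/2&0\\ \sqrt\varrho&0&s\end{pmatrix},
$$
and $dY=c\,ds\,dy_1\,dy_2\,d\varrho\,d\varphi$. A direct computation gives
\begin{gather*}
\tau:=\tfrac12\tr(Y+J)^2=\tfrac34s^2+y_1^2+y_2^2+\varrho-j^2,\\
\det(Y+J)=s^3-\tau s+\varrho\,(y_1+\tfrac32s).
\end{gather*}
We use $\tau\in[-K/2,K/2]$ as a variable instead of $\varrho$. For fixed $\tau$, put $\ell:=(j^2+\tau)^{1/2}$ and divide $s,y_1,y_2$ by $\ell$. In the new variables $\det(Y+J)=\ell^3f_\lambda$, where $\lambda:=\tau/\ell^2$ and
$$
f_\lambda:=s^3-\lambda s+w\varrho,\qquad w:=y_1+\tfrac32s,\qquad \varrho:=1-\tfrac34s^2-y_1^2-y_2^2\ge0 .
$$
The rescaling multiplies the volume element by $\ell^3$. Taking $\delta=K\ell^{-3}$, we see that it suffices to prove
\begin{equation}\label{3.sub}
\operatorname{meas}\{(s,y_1,y_2):\ \varrho\ge0,\ |f_\lambda|\le\delta\}\le C\delta\ln(1/\delta)
\end{equation}
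for all small $|\lambda|$ and $\delta$.

Let us find the critical zeros of $f_0$ in the solid ellipsoid $\{\varrho\ge0\}$. The equation $\nabla f_0=0$ reads
$$
y_2w=0,\qquad \varrho=2y_1w,\qquad \varrho=s(w-2s).
$$
By the last equation, $f_0=s(s-w)^2$ at a critical point. Suppose that $f_0=0$ and $w\ne0$. If $s=0$, then $\varrho=0$, $y_1=0$ and $w=0$, a contradiction. If $s=w$, then $\varrho=-s^2<0$, which is excluded. Hence $w=0$, and then $(s,y_1,y_2)=(0,0,\pm1)$.

Near these two points, $(s,w,\varrho)$ are smooth coordinates. For fixed $s$, the inequality $|f_\lambda|\le\delta$ confines $w\varrho$ to an interval of length $2\delta$. The corresponding part of the square $|w|,|\varrho|\le1$ has area at most
$$
\int_{-1}^1\min\{2,2\delta/|w|\}\,dw\le C\delta\ln(1/\delta).
$$
Near any other point of the ellipsoid, either $f_\lambda$ or one of its partial derivatives is bounded away from zero for all small $\lambda$, so the contribution is $O(\delta)$. Compactness gives \eqref{3.sub}.
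\end{proof}

The two lemmas give the main estimate of the section.

\begin{prop}\label{Prop3.main}
Let $\Lambda\ge2$, $0<\delta\le1$ and $L,R\ge1$. For all three phase spaces,
\begin{equation}\label{3.a}
\mu\big(\Y(K,\Lambda)\cap\{\E\le\delta\}\big)\le C\delta\ln^{m+1}(\Lambda/\delta).
\end{equation}
If $\Y=\Z$ and $\kappa:=2$, or $\Y=\Z_d$ and $\kappa:=1$, then also
\begin{equation}\label{3.b}
\mu\big(\Y(K,\Lambda)\cap\{|M|\le R,\ |X|\ge L\}\big)\le CR^7L^{-\kappa}\ln^m\Lambda .
\end{equation}
\end{prop}
\begin{proof}
Let $\Y=\Z$. For fixed $(X,P)$, the matrix $Y$ is a translate of $S$, and $|J|\le|P||X|\le C\Lambda$. By Lemma~\ref{Lem3.sh}, integration in $S$ contributes at most $C\ln\Lambda$ to \eqref{3.a}. The scaling $(X,P)\mapsto(\lambda X,\lambda^2P)$ multiplies $\E$ by $\lambda^4$, $G$ by $\lambda^3$ and $\nu$ by $\lambda^{6n}$. Hence
$$
\nu\{\E\le\delta,\ |X|\le\Lambda\}=\delta^{3n/2}\,\nu\{\E\le1,\ |X|\le\delta^{-1/4}\Lambda\},
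$$
and \eqref{3.a} follows from \eqref{3.ym1}. If $|M|\le R$, then $|J|\le R$ and $S$ lies in a ball of radius $R$. So \eqref{3.b} follows from \eqref{3.ym2}.

On $\Z_d$ and $\Z_{ax}$ the matrix $M$ is diagonal. Thus $|M|^2=\tr M^2\le K$, and integration in $S$ and $P$ contributes a bounded factor. The inequality $V\le K$ gives $|x_k|\le C/|x_i|$ for $k\ne i$. Consequently, in the diagonal case the set $\{V\le K\}$ has finite volume, and its part $\{|X|\ge L\}$ has volume at most $C/L$. In the axisymmetric case, $\{V\le K,\ |X|\le\Lambda\}$ has area at most $C\ln\Lambda$. The above scaling now produces the factors $\delta^{9/4}$ and $\delta^{3/2}$ respectively, and the proof is complete.
\end{proof}

\section{Isotropization}\label{s4}
It is enough to consider initial data in $D_K$ for a fixed $K$. The constants in the $O$-terms may depend on the solution. We first obtain rough bounds for $1/u$ and $M$.

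\begin{prop}\label{Prop4.one}
For almost all data in any of the three phase spaces,
\begin{equation}\label{4.low}
\E(2^k)\ge k^{-m-3}\quad\text{for all large integers }k .
\end{equation}
As a consequence, for every $\theta>0$,
\begin{equation}\label{4.rough}
\frac1{u(a)}=O\big((\ln a)^{\frac{m+3}2}\big),\quad \int_1^a\Sigma^2\frac{d\alpha}\alpha=O(\ln\ln a),\quad |M(a)|=o(a^\theta).
\end{equation}
\end{prop}
\begin{proof}
By Corollary~\ref{Cor2.vol} and \eqref{3.a}, the data in $D_K$ with $\E(2^k)\le k^{-m-3}$ form a set of measure at most $Ck^{-2}$. The Borel--Cantelli lemma gives \eqref{4.low}. Since $3u^2\ge\E$ and $u$ is non-increasing, the first bound of \eqref{4.rough} follows. The second one is then a consequence of \eqref{1.u}. By the Cauchy--Schwarz inequality,
$$
\int_1^a\Sigma\,\frac{d\alpha}\alpha=O\big((\ln a\,\ln\ln a)^{1/2}\big)=o(\ln a).
$$
On the other hand,
\begin{equation}\label{4.Q}
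\frac{dQ}{da}=\frac S{a^2u}\,Q,\qquad \frac{|S|}{a^2u}=\frac{\sqrt6\,\Sigma}a .
\end{equation}
So $|Q|+|Q^{-1}|\le a^{o(1)}$, and the bound for $M$ follows from \eqref{1.M}.
\end{proof}

Now that the angular momentum is under control, we can bound the potential.

\begin{prop}\label{Prop4.two}
Let $\Y$ and $\kappa$ be as in \eqref{3.b}, and let $\frac1{1+\kappa}<\beta<1$ and $\eb>0$. Then, for almost all data,
\begin{equation}\label{4.X}
|X(a)|=O(a^\beta),\qquad \int_1^a|X(\alpha)|\,d\alpha=O(a^{1+\eb}).
\end{equation}
\end{prop}
\begin{proof}
Choose $0<\theta<\eb/8$ with $\kappa\beta-7\theta>1-\beta$. By Corollary~\ref{Cor2.vol} and \eqref{3.b},
\begin{equation}\label{4.tail}
\mu\{\xi\in D_K:\ |M(a)|\le a^\theta,\ |X(a)|\ge L\}\le Ca^{7\theta}L^{-\kappa}\ln^m(3Ka^3).
\end{equation}
Take $a=a_k:=k^{1/(1-\beta)}$ and $L=a_k^\beta$. Then the right-hand side is summable in $k$. The Borel--Cantelli lemma and \eqref{4.rough} show that, for almost all data, $|X(a_k)|\le a_k^\beta$ for all large $k$. Since $a_{k+1}-a_k=O(a_k^\beta)$, the differential inequality in \eqref{2.X} gives the first bound of \eqref{4.X}.

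Let $N(a):=\max\{|X(a)|-1,0\}$ if $|M(a)|\le a^\theta$, and $N(a):=0$ otherwise. Integrating \eqref{4.tail} over $1\le L\le3Ka^3$ and using $\kappa\ge1$, we get
$$
\int_{D_K}N(a)\,d\mu\le Ca^{7\theta}\ln^{m+1}(3Ka^3).
$$
By Fubini's theorem, $\int_1^\infty\alpha^{-1-8\theta}N(\alpha)\,d\alpha<\infty$ for almost all data. Together with \eqref{4.rough}, this gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Th0.main} and~\ref{Th0.diag}]
The second part of Theorem~\ref{Th0.diag} follows from \eqref{4.rough} with $m=1$. Indeed, $dt/da=a/u$ gives $ca^2\le t\le Ca^2\ln^2a$ for large $a$.

Let now $\Y=\Z$ or $\Y=\Z_d$. Consider a solution satisfying \eqref{4.low}, \eqref{4.rough} and \eqref{4.X} for all admissible rational $\beta$ and $\eb$. Then
$$
|S|\le|M|+|P||X|=O(a^\beta).
$$
So $\Sigma\le a^{\beta-1+o(1)}$, and \eqref{1.u} shows that $u$ tends to a positive limit $u_\infty$. Using \eqref{1.u} again, and then \eqref{4.Q} and \eqref{1.M}, we obtain
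\begin{equation}\label{4.lim}
\begin{gathered}
\Sigma=O(a^{\beta-1}),\qquad u=u_\infty+O(a^{2\beta-2}),\\
Q=Q_\infty+O(a^{\beta-1}),\qquad M=M_\infty+O(a^{\beta-1}),
\end{gathered}
\end{equation}
where $\det Q_\infty=1$. By \eqref{1.con}, $a^4\rho=\E=\E_\infty+O(a^{2\beta-2})$, and \eqref{4.low} excludes $\E_\infty=0$. Moreover, $a\Sigma\le C(1+|X|)$. In view of \eqref{4.X}, this proves \eqref{0.mean}.

To improve the estimate for $Q$, we use one more correction. Put $W:=\frac12(XX^\top)^\circ=O(a^{2\beta})$. The symmetric part of $(PX^\top)^\circ$ is $Y-S$, so \eqref{1.sys} gives
$$
\frac{dW}{da}=\frac{Y-S}u+O(a^{3\beta-2}).
$$
Let $Y_\infty$ be the symmetric part of $M_\infty$. By \eqref{4.Q} and \eqref{4.lim},
$$
\frac d{da}\big(Q+a^{-2}WQ\big)=\frac{YQ}{a^2u}+O(a^{2\beta-3})=\frac{Y_\infty Q_\infty}{a^2u_\infty}+O(a^{2\beta-3}).
$$
Integrating from $a$ to $\infty$, we find
$$
Q=Q_\infty-\frac{Y_\infty Q_\infty}{u_\infty a}+O(a^{2\beta-2}).
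$$
Next, $dt/da=a/u$ gives $a^2=2u_\infty t+O(t^\beta)$. Since $h=a^2Q^\top Q$ and $H=u/a^2$, we arrive at
$$
h=t\,h_0+t^{1/2}h_1+O(t^\beta),\qquad \Sigma=O(t^{\frac{\beta-1}2}),\qquad 2tH=1+O(t^{\beta-1}),
$$
where
$$
h_0:=2u_\infty Q_\infty^\top Q_\infty,\qquad h_1:=-2(2/u_\infty)^{1/2}\,Q_\infty^\top Y_\infty Q_\infty .
$$
Here $\beta$ may be arbitrarily close to $1/3$ for $\Z$ and to $1/2$ for $\Z_d$. This gives \eqref{0.asym} and the first part of Theorem~\ref{Th0.diag}.

Finally, $\tr(h_0^{-1}h_1)=0$ because $\tr Y_\infty=0$. If $h_1=0$, then $M_\infty$ is an antisymmetric $3\times3$ matrix, so $\det M(1)=\det M_\infty=0$. For fixed $(X,P)$, $\det M$ is a non-zero polynomial in $S\in\mathcal S$, since its cubic part is $\det S$. Hence $h_1\ne0$ for almost all data.
\end{proof}

\section{Persistent anisotropy: an axisymmetric example}\label{s5}
We now prove Theorem~\ref{Th0.bad}. The solution will make infinitely many excursions along a valley, each with amplitude comparable to the current value of $a$. The amplitude is governed by the adiabatic invariant of the transversal oscillations. Between two excursions this invariant is multiplied by a factor which depends on a phase. We select the phases by nested intervals, as in the classical construction of oscillatory motions in celestial mechanics \cite{Mos}.

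Let $r=0$, $X=(xT_1,xT_2,zT_3)$ and $P=(pT_1,pT_2,qT_3)$. We restrict ourselves to the set $M=0$, which is invariant by \eqref{1.M}. There the equations are
\begin{equation}\label{5.sys}
\begin{aligned}
x'&=p+\tfrac12\omega x,&\qquad p'&=-x(x^2+z^2)-\tfrac12\omega p,\\
z'&=q-\omega z,& q'&=-2x^2z+\omega q,
\end{aligned}
\end{equation}
and $a'=u$, where
\begin{equation}\label{5.aux}
\begin{gathered}
\omega=-\frac{2(qz-px)}{3a^2},\qquad \Sigma=\frac{|qz-px|}{3au},\\
3u^2=\frac{q^2}2+p^2+x^2z^2+\frac{x^4}2+\frac{(qz-px)^2}{3a^2}.
\end{gathered}
\end{equation}
The system and the function $\Sigma$ are invariant under $(z,q)\mapsto(-z,-q)$ and under the scaling
$$
(x,z,p,q,a,\eta)\mapsto(\lambda x,\lambda z,\lambda^2p,\lambda^2q,\lambda a,\eta/\lambda),\qquad\lambda>0 .
$$
In particular, we may drop the normalization $a(t_0)=1$.

Fix a small $d>0$ and put $R:=1/d$. In this section $C$, $c$ and the constants in the $O$-terms are absolute. For $z\ne0$, define the action $I$ and the angle $\theta$ by
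$$
\big(|z|^{1/2}x,\ |z|^{-1/2}p\big)=\sqrt I\,\mathbf n(\theta),\qquad \mathbf n(\theta):=(\sin\theta,\cos\theta).
$$
On the section $\Pi:=\{z^2=R^2|q|,\ zq>0\}$, the quantities
$$
\iota:=I|q|^{-3/2},\qquad b:=Ia\,q^{-2},\qquad \theta
$$
are invariant under the two symmetries and determine a point up to these symmetries. We call a point of $\Pi$ \emph{admissible} if
$$
0<\iota\le\iota_*,\qquad \frac1{16d}\le b\le\frac1d ,
$$
where $\iota_*=\iota_*(d)\le d^3$ will be chosen below.

The passage through $z=0$ is described by the equation $x''+\eta^2x=0$. Let $\mathcal T\in SL(2,\R)$ be its transfer matrix from $\eta=-R$ to $\eta=R$ in the variables $v=(R^{1/2}x,R^{-1/2}x')$.

\begin{lemma}\label{Lem5.T}
For small $d$, the operator norms satisfy $2\le\|\mathcal T\|=\|\mathcal T^{-1}\|\le3$.
\end{lemma}
\begin{proof}
For $\eta>0$, an even and an odd solution are given in terms of Bessel functions by $\frac{\sqrt\pi}2\eta^{1/2}J_{\mp1/4}(\eta^2/2)$. As $\eta\to+\infty$, they behave as
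$$
\eta^{-1/2}\cos(\eta^2/2-\pi/8)\quad\text{and}\quad\eta^{-1/2}\cos(\eta^2/2-3\pi/8),
$$
and these asymptotics may be differentiated. So, for their linear combination with coefficients $c_1,c_2$, the value of $|v|^2$ at $\eta=\pm R$ tends to $c_1^2+c_2^2\pm\sqrt2\,c_1c_2$ as $R\to\infty$. Hence $\|\mathcal T\|^2\to(2+\sqrt2)/(2-\sqrt2)=(1+\sqrt2)^2$.
\end{proof}

The next lemma describes one excursion.

\begin{lemma}\label{Lem5.ret}
Let $d$ and then $\iota_*$ be small enough. The solution starting from an admissible point $(\iota,b,\theta)$ returns to $\Pi$ at a point $(\iota_1,b_1,\theta_1)$ which depends continuously on the initial one. There is a continuous real function $\Theta$ of the initial point such that
\begin{gather}
\Theta=\tfrac23\iota^{-2}\big(1+O(d^2)\big),\label{5.r1}\\
(\iota_1/\iota)^{1/2}\,\mathbf n(\theta_1)=\mathcal T\mathbf n(\theta+\Theta)+O(d^2),\label{5.r2}\\
b_1=(\iota_1/\iota)\big(b+\sqrt{2/3}+O(d)\big).\label{5.r3}
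\end{gather}
On this piece of the solution,
\begin{equation}\label{5.r4}
\begin{gathered}
\min\Sigma=0,\qquad cd\le\max\Sigma\le Cd,\\
cd\le\int d\ln a\le Cd,\qquad \int\Sigma^2\,d\ln a\ge cd^3 .
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
By symmetry, we may assume that $z=R$, $q=1$, $I=\iota$ and $a=b/\iota$ at $\eta=0$. Note that $R\iota\le d^2$.

\emph{Step 1. Motion along the valley.} Let $[0,\bar\eta]\subset[0,3/\iota]$ be the maximal interval on which
\begin{equation}\label{5.boot}
R/2\le z\le1/\iota,\qquad |I-\iota|\le d\iota,\qquad |q-1+\iota\eta|\le d .
\end{equation}
On this interval $|px|\le I/2$, $x^2\le I/z$ and $a\ge1/(16d\iota)$. Hence $|\omega|\le Cd^2\iota$, $|q'|\le C\iota\le C/z$ and
$$
z'=1-\iota\eta+O(d),\qquad z=R+\eta-\tfrac12\iota\eta^2+O(d\eta).
$$
In particular, $z<1/\iota$ and $\bar\eta<3/\iota$. Moreover, $z\ge1/(4\iota)$ when $\frac12\le\iota\eta\le\frac32$, and $|z'|\ge1/4$ otherwise. Therefore
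\begin{equation}\label{5.int}
\int_0^{\bar\eta}z^{-3}\,d\eta\le C(R^{-2}+\iota^2)\le Cd^2 .
\end{equation}
Put $D:=p^2-x^2z^2$. From \eqref{5.sys},
$$
(px)'=D-x^4,\qquad I'=-\frac{2px^3}z-\frac{qD}{z^2},\qquad q'=-I+\frac Dz+\omega q .
$$
The first identity allows us to remove the oscillating term $D$ from the other two:
\begin{align*}
\Big(I+\frac{x^4}{2z}+\frac{qpx}{z^2}\Big)'&=x^4\Big(\frac\omega z-\frac{z'}{2z^2}-\frac q{z^2}\Big)+px\Big(\frac{q'}{z^2}-\frac{2qz'}{z^3}\Big),\\
\Big(q-\frac{px}z\Big)'&=-I+\frac{x^4}z+\frac{pxz'}{z^2}+\omega q .
\end{align*}
The first right-hand side is $O(\iota z^{-3})$, and the second one is $-I+O(d^2\iota)$. Using \eqref{5.int}, we get
\begin{equation}\label{5.par}
\begin{gathered}
I=\iota\big(1+O(d^2)\big),\qquad q=1-\iota\eta+O(d^2),\\
z=R+\eta-\tfrac12\iota\eta^2+O(d^2\eta).
\end{gathered}
\end{equation}
This improves the last two bounds of \eqref{5.boot}. Hence $z(\bar\eta)=R/2$ and $\iota\bar\eta=2+O(d^2)$.

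On $[3/(2\iota),\bar\eta]$ the function $z-R|q|^{1/2}$ has a negative derivative and changes sign. Its zero $\eta_*$ depends continuously on the initial point, and $\iota\eta_*=2+O(d^2)$. Let $\Theta$ be the increment of $\theta$ over $[0,\eta_*]$. By \eqref{5.sys},
$$
\theta'=z+\frac{qpx+zx^4}{zI}=z+O(1),
$$
so \eqref{5.par} gives \eqref{5.r1}. Next, \eqref{5.aux} and \eqref{5.par} give $3u^2=\frac12q^2+zI+O(d^2)=\frac12+O(d^2)$. Thus
\begin{equation}\label{5.a}
\iota\,a(\eta_*)=b+\sqrt{2/3}+O(d^2).
\end{equation}
The formula for $\Sigma$ shows that $\Sigma\le Cd$ on $[0,\eta_*]$ and that $\Sigma\ge cd$ when $\frac14\le\iota\eta\le\frac34$. Also, $qz-px$ changes sign. So \eqref{5.r4} holds on $[0,\eta_*]$.

\emph{Step 2. Passage through $z=0$.} Rescale with $\lambda=|q(\eta_*)|^{-1/2}=1+O(d^2)$. Then at the end of Step~1 we have $z=R$, $q=-1$ and $I=\iota(1+O(d^2))$, and the angle is $\theta+\Theta$. Keep $d$ fixed and let $\iota\to0$. The equations for $(\iota^{-1/2}x,\iota^{-1/2}p,z,q)$ converge, uniformly on bounded sets, to
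$$
x'=p,\qquad p'=-z^2x,\qquad z'=q,\qquad q'=0 .
$$
For the limit system, $z$ decreases with unit speed and the solution crosses $\Pi$ transversally after time $2R$. The transfer matrix of this passage is $\mathcal T$. So, if $\iota_*(d)$ is small enough, the true solution also crosses $\Pi$ transversally, with $q=-1+O(d^2)$, and \eqref{5.r2} holds. Transversality gives the continuous dependence. During the passage, $\Sigma=O(\iota)$ and $a$ is multiplied by $1+O(\iota)$, so \eqref{5.r4} remains valid. Finally, $b_1=\iota_1a|q|^{-1/2}$ at the return point. Together with \eqref{5.a} and $b\le1/d$, this gives \eqref{5.r3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th0.bad}]
Put $\ell_k:=\frac12\iota_*(1-2d)^k$. We call a continuous path in $\Pi$, defined on a compact interval, a \emph{$k$-path} if

1) the range of $\iota$ on it is $[\ell_k,(1+d)\ell_k]$;

2) $1/(16d)\le b\le1/d$ on it;

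3) a continuous branch of $\theta$ on it has oscillation at most $\pi$.

\noindent A $0$-path is obtained by varying $\iota$ with $b$ and $\theta$ fixed. We claim that the return map sends some sub-path of any $k$-path to a $(k+1)$-path.

By \eqref{5.r1} and 1), the oscillation of $\Theta$ on a $k$-path is at least
$$
\tfrac23\ell_k^{-2}\big(2d+O(d^2)\big)>2\pi .
$$
By 3), $\theta+\Theta$ therefore covers an interval of length $\pi$. Lemma~\ref{Lem5.T} and \eqref{5.r2} show that $\iota_1/\iota$ takes a value greater than $3$ and a value less than $1/3$. Hence there is a compact subinterval on which the range of $\iota_1$ is exactly $[\ell_{k+1},(1+d)\ell_{k+1}]$. On this subinterval,
$$
1-3d\le\iota_1/\iota\le1-d .
$$
For small $d$, \eqref{5.r3} now gives
$$
\frac1{16d}\le(1-3d)\Big(\frac1{16d}+\frac12\Big)\le b_1\le(1-d)\Big(\frac1d+1\Big)\le\frac1d .
$$
By \eqref{5.r2}, we also have $|\mathcal T^{-1}\mathbf n(\theta_1)|=1+O(d)$ there. Since $\|\mathcal T^{-1}\|\ge2$, the angle $\theta_1$ omits a residue class modulo $\pi$. This gives 3) and proves the claim.

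By induction, we obtain nested compact subintervals of the $0$-path. The solution starting from a common point of them returns to $\Pi$ infinitely often, always at admissible points. By \eqref{5.r4}, $a\to\infty$ along these returns, so they exhaust the future of the solution. Thus $\Sigma\le Cd$ for all $t\ge t_0$, while $\liminf\Sigma=0$ and $\limsup\Sigma\ge cd$. Moreover, \eqref{5.r4} and \eqref{1.u} show that $u\,a^{cd^2}$ is bounded. Since $dt/da=a/u$, the function $a^{2+cd^2}/t$ is bounded for large $t$. Finally, the field is irreducible: initially $z\ne0$ and $(x,p)\ne0$, so the $X_i$ and $P_i$ span $\su(2)$. It remains to take $d$ with $Cd\le\eb$.
\end{proof}

\begin{rem}
We do not know whether $\Sigma\to0$ for almost every solution \emph{within} the axisymmetric class, which is a null set for Theorem~\ref{Th0.main}. In this class the valleys have infinite phase volume although $J=0$, so \eqref{3.b} has no analogue. This is why the second part of Theorem~\ref{Th0.diag} gives only an averaged statement.
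\end{rem}

\begin{thebibliography}{99}
\bibitem{AW} P. Austing and J. F. Wheater, \emph{Convergent Yang--Mills matrix theories}, J. High Energy Phys. 04 (2001), 019; arXiv:hep-th/0103159.
\bibitem{BJM} J. D. Barrow, Y. Jin and K. Maeda, \emph{Cosmological co-evolution of Yang--Mills fields and perfect fluids}, Phys. Rev. D 72 (2005), 103512; arXiv:gr-qc/0509097.
\bibitem{BL} J. D. Barrow and J. Levin, \emph{Chaos in the Einstein--Yang--Mills equations}, Phys. Rev. Lett. 80 (1998), 656--659; arXiv:gr-qc/9706065.
\bibitem{Bre} B. Brehm, \emph{Bianchi VIII and IX vacuum cosmologies: almost every solution forms particle horizons and converges to the Mixmaster attractor}, arXiv:1606.08058.
\bibitem{CMN} J. A. R. Cembranos, A. L. Maroto and S. J. N\'u\~nez Jare\~no, \emph{Isotropy theorem for cosmological Yang--Mills theories}, Phys. Rev. D 87 (2013), 043523; arXiv:1212.3201.
\bibitem{CLSZ} Q. Chang, D. Li, C. Sun and S. Zelik, \emph{Deterministic and random attractors for a wave equation with sign changing damping}, arXiv preprint, 2019.
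\bibitem{CH} C. B. Collins and S. W. Hawking, \emph{Why is the universe isotropic?}, Astrophys. J. 180 (1973), 317--334.
\bibitem{DK1} B. K. Darian and H. P. K\"unzle, \emph{Axially symmetric Bianchi I Yang--Mills cosmology as a dynamical system}, Class. Quantum Grav. 12 (1995), 2651; arXiv:gr-qc/9608024.
\bibitem{DK2} B. K. Darian and H. P. K\"unzle, \emph{Cosmological Einstein--Yang--Mills equations}, J. Math. Phys. 38 (1997), 4696; arXiv:gr-qc/9610026.
\bibitem{GV} D. V. Gal'tsov and M. S. Volkov, \emph{Yang--Mills cosmology. Cold matter for a hot universe}, Phys. Lett. B 256 (1991), 17--21.
\bibitem{Gos} N. R. Gosala, \emph{Effect of anisotropy on the evolution of Yang--Mills fields in expanding spacetime}, arXiv:2612.39851.
\bibitem{JM} Y. Jin and K. Maeda, \emph{Chaos of Yang--Mills field in class A Bianchi spacetimes}, Phys. Rev. D 71 (2005), 064007; arXiv:gr-qc/0412060.
\bibitem{Mos} J. Moser, \emph{Stable and Random Motions in Dynamical Systems}, Princeton University Press, 1973.
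\bibitem{Pav} H.-P. Pavel, \emph{$SU(2)$ Yang--Mills quantum mechanics of spatially constant fields}, arXiv:hep-th/0701283.
\bibitem{SN} D. Saito and A. Naruko, \emph{Anisotropic separate universe: long-wavelength perturbations and conserved quantities}, arXiv:2607.11814.
\bibitem{Tur} M. S. Turner, \emph{Coherent scalar-field oscillations in an expanding universe}, Phys. Rev. D 28 (1983), 1243--1247.
\bibitem{WE} J. Wainwright and G. F. R. Ellis (eds.), \emph{Dynamical Systems in Cosmology}, Cambridge University Press, 1997.
\bibitem{Wald} R. M. Wald, \emph{Asymptotic behavior of homogeneous cosmological models in the presence of a positive cosmological constant}, Phys. Rev. D 28 (1983), 2118--2120.
\end{thebibliography}
\end{document}
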